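\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem*{CNCon}{The coarse Novikov conjecture}
\numberwithin{equation}{section}

\def\IN{\mathbb N}
\def\K{\mathcal K}
\def\cH{\mathcal H}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\ox{\otimes}
\DeclareMathOperator{\Prop}{Prop}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\ev}{ev}

\title{Higher index theory for FCE-by-FCE spaces via Cayley limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

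\begin{abstract}
Consider extensions $1\to N_n\to G_n\to Q_n\to 1$ of finite groups, where the $G_n$ have a bounded number of generators and both $(N_n)$ and $(Q_n)$ admit fibred coarse embeddings into Hilbert space. Deng, Guo, Wang and Yu proved the coarse Novikov conjecture for the coarse disjoint union of the $G_n$. We give a short proof of their theorem. We show that a sequence of finite Cayley graphs satisfies the coarse Novikov conjecture whenever its limits in the space of marked groups satisfy the strong Novikov conjecture with coefficients. In the FCE-by-FCE case, these limits are extensions of a-T-menable groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A discrete metric space $X$ of bounded geometry has a coarse assembly map
\[\mu:KX_*(X)\to K_*(C^*(X)),\]
which sends a coarse $K$-homology class to its higher index. The \emph{coarse Novikov conjecture} for $X$ asserts that $\mu$ is injective. It is a means of showing that higher indices are non-zero, and hence of ruling out metrics of uniformly positive scalar curvature; see \cite{WY20}. A counterexample to the general form of the conjecture has recently been announced \cite{OAI26}.

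Many positive results rest on the geometry of Hilbert space. Yu \cite{Yu00} proved that $\mu$ is bijective when $X$ coarsely embeds into Hilbert space. Expanders do not embed, and neither do the relative expanders of Arzhantseva and Tessera \cite{AT15}. Chen, Wang and Yu \cite{CWY13} introduced \emph{fibred coarse embeddings}, which many expanders do admit, and Finn-Sell \cite{FS14} proved the coarse Novikov conjecture for spaces that have one. Relative expanders were treated in \cite{DWY23} by means of their structure as group extensions. Deng, Guo, Wang and Yu joined these two lines of work in the following theorem, whose hypothesis they call an \emph{FCE-by-FCE structure}.

\begin{Thm}[{\cite[Theorem 1.1]{DGWY23}}]\label{main}
Let $1\to N_n\to G_n\to Q_n\to 1$, $n\in\IN$, be extensions of finite groups. Give $G_n$ the word metric of a generating set whose size is bounded independently of $n$, give $N_n$ the restricted metric, and give $Q_n$ the quotient metric. Suppose that $\bigsqcup_nN_n$ and $\bigsqcup_nQ_n$ admit fibred coarse embeddings into Hilbert space. Then the coarse disjoint union $\bigsqcup_nG_n$ satisfies the coarse Novikov conjecture.
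\end{Thm}

Their proof compares the maximal and reduced Roe algebras at infinity by a Dirac--dual-Dirac argument, applies the main theorem of \cite{CWY13} to the kernels, and handles the quotients with a second family of twisted algebras. Subsequent work on fibred coarse embeddings, such as \cite{GLW26}, also uses twisted algebras.

In this paper we give a proof in which none of these constructions has to be made. A \emph{Cayley limit} of $(G_n)$ is the limit of a subsequence in the space of marked groups. A countable group satisfies the \emph{strong Novikov conjecture with coefficients} if its reduced Baum--Connes assembly map is injective for every separable coefficient algebra.

\begin{Thm}\label{transfer}
Let $(G_n)_{n\in\IN}$ be finite groups, each marked by $k$ generators. If every Cayley limit of $(G_n)$ satisfies the strong Novikov conjecture with coefficients, then the coarse disjoint union $\bigsqcup_nG_n$ satisfies the coarse Novikov conjecture.
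\end{Thm}

The idea is that a failure of injectivity would persist along a subsequence, so we may assume that $G_n$ converges to a group $\Ga$. At a fixed scale, $K$-homology sees only a ball of fixed radius in $G_n$, and for large $n$ this is a ball of $\Ga$. The class in question can therefore be tested by the assembly map of $\Ga$. Under the hypothesis of Theorem \ref{main}, an averaging argument shows that $\Ga$ is an extension of one a-T-menable group by another. Since we work with a countable group, we avoid the lack of second countability that obstructs the groupoid approach discussed in \cite[Section 3.3]{DGWY23}.

Beyond basic $K$-theory we quote four results, all about countable groups. Two are general properties of the Baum--Connes assembly map (Theorem \ref{quoted1}). The others are the Higson--Kasparov theorem, which supplies the analysis on Hilbert space, and Oyono-Oyono's theorem on extensions (Theorem \ref{quoted2}). No result of \cite{DGWY23} or \cite{CWY13} is used.

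The closest precedent for Theorem \ref{transfer} is the work of Oyono-Oyono and Yu \cite{OY09} on box spaces of a residually finite group, put in groupoid form by Finn-Sell and Wright \cite{FW14}. Our coefficient algebra comes from \cite{OY09}. What is added here is a direct argument for sequences that need not converge and need not consist of quotients of their limit. For related ways of moving classes along quotient maps of groups, see \cite{BEL08,AF26}. The link between fibred coarse embeddings and a-T-menability, and the averaging behind it, are due to Chen, Wang and Wang \cite{CWW13} for box spaces and to Mimura and Sako \cite{MS19} for Cayley limits.

Section \ref{sec:prelim} recalls the definitions and reduces Theorem \ref{transfer} to convergent sequences. Section \ref{sec:loc} describes localization algebras for all marked groups at once. Section \ref{sec:conv} settles the convergent case, and Section \ref{sec:proof} deduces Theorem \ref{main}.

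\section{Preliminaries on the coarse Novikov conjecture}\label{sec:prelim}

We use the conventions of \cite{Yu97,DGWY23}. Let $P$ be a locally finite, finite-dimensional simplicial complex with its spherical path metric, distinct components being at infinite distance. The \emph{Roe algebra} $C^*(P)$ is the closure of the locally compact operators of finite propagation on an ample $P$-module. The \emph{localization algebra} $C^*_L(P)$ is the closure of the bounded, uniformly continuous paths $[0,\infty)\to C^*(P)$ whose propagation tends to $0$.

The group $K_*(P)=K_*(C_L^*(P))$ is the $K$-homology of $P$ \cite{Yu97}, so it takes disjoint unions to products. Evaluation at zero gives the \emph{index map} $\ev_*:K_*(P)\to K_*(C^*(P))$. Operators in $C^*(P)$ preserve components. Hence a class of index zero still has index zero after restriction to any union of components.

The \emph{Rips complex} $P_d(X)$ has as simplices the subsets of $X$ of diameter at most $d$.

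\begin{CNCon}
For a discrete metric space $X$ of bounded geometry, the following limit of index maps is injective:
\[\mu:\lim_{d\to\infty}K_*(P_d(X))\to\lim_{d\to\infty}K_*(C^*(P_d(X)))\cong K_*(C^*(X)).\]
\end{CNCon}

A \emph{coarse disjoint union} of finite metric spaces $X_n$ is their disjoint union, with a metric that extends the given ones and for which the distance from $X_n$ to its complement tends to infinity.

\begin{Def}[\cite{CWY13}]\label{FCE}
A \emph{fibred coarse embedding} of $\bigsqcup_nX_n$ into a Hilbert space $\cH$ consists of Hilbert spaces $\cH_y$ with vectors $s(y)\in\cH_y$, numbers $l_n\to\infty$, non-decreasing functions $\rho_\pm\geq0$ tending to infinity, and affine isometries $t_x(y)$ of $\cH_y$ onto $\cH$ for $x\in X_n$ and $y\in\Ball(x,l_n)$. Writing $f_x(y)=t_x(y)(s(y))$, one requires that
\begin{itemize}
\item[(1)] $\rho_-(d(y,y'))\leq\|f_x(y)-f_x(y')\|\leq\rho_+(d(y,y'))$ for $y,y'\in\Ball(x,l_n)$;
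\item[(2)] $t_x(y)\circ t_{x'}(y)^{-1}$ is the same for all $y\in\Ball(x,l_n)\cap\Ball(x',l_n)$.
\end{itemize}
\end{Def}

By (2), the number $\|f_x(y)-f_x(y')\|$ is the same for all $x$ for which it is defined.

\subsection{Reduction to convergent sequences}

Let $F$ be the free group on $k$ generators. A \emph{marked group} is a quotient $\La$ of $F$. It has a word length $|\cdot|$, a metric $|g^{-1}g'|$, and balls $\La(r)=\{\la:|\la|\leq r\}$. Marked groups $G_n$ \emph{converge} to $\Ga$ if, for every $r$ and all large $n$, the same words of length at most $r$ are trivial in $G_n$ and in $\Ga$. By a diagonal argument, every sequence has a convergent subsequence.

Say that a class in $K_*(P_d(X))$ \emph{dies at scale} $d'\geq d$ if its image in $K_*(P_{d'}(X))$ is zero. All scales will be positive integers.

\begin{Thm}\label{convergent}
Let finite marked groups $G_n$ converge to a group $\Ga$ that satisfies the strong Novikov conjecture with coefficients. If $\xi=(\xi_n)\in K_*(\bigsqcup_nP_d(G_n))$ has index zero, then all but finitely many $\xi_n$ die at a common scale.
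\end{Thm}

We prove this in Section \ref{sec:conv}, and first show that it suffices.

\begin{proof}[Proof of Theorem \ref{transfer}]
Put $X=\bigsqcup_nG_n$, and let $\xi\in K_*(P_d(X))$ represent an element of $\ker\mu$. After increasing $d$, we may assume that $\xi$ has index zero. For some $m$, the complex $P_d(X)$ is the disjoint union of $P_d(\bigcup_{n<m}G_n)$ and the $P_d(G_n)$ with $n\geq m$. The corresponding components of $\xi$ have index zero. Each of them dies at some scale, because the Rips complex of a finite space is eventually a simplex, and the index map of a simplex is bijective.

Let $r_n$ be the least scale at which the component $\xi_n$ dies. If the $r_n$ are bounded, then $\xi$ represents zero. Otherwise, choose a subsequence along which $r_n\to\infty$ and $G_n$ converges. The restriction of $\xi$ to this subsequence has index zero, which contradicts Theorem \ref{convergent}.
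\end{proof}

\section{Localization algebras for marked groups}\label{sec:loc}

In this section we write the equivariant localization algebra of a marked group $\La$ as an algebra of paths in a crossed product. We then show that its $K$-theory is insensitive to the choice of completion.

\subsection{A common index set}

Let $R_d(\La)$ be the complex whose simplices are the subsets of balls of radius $d$. Since $P_d(\La)\subseteq R_d(\La)\subseteq P_{2d}(\La)$, it can replace the Rips complex in any limit over $d$. We regard its points as probability measures on $\La$ and measure propagation with the $\ell^1$-distance. This does not change the localization algebras, because in bounded dimension the $\ell^1$-distance is small exactly when the spherical distance is small.

Let $Z_d$ be a countable set that lists each rational-valued probability measure on $F(d)$ infinitely often, with $Z_d\subseteq Z_{d+1}$. Put $\K_d=\K(\ell^2(Z_d))$. For $g\in\La$ and $z\in Z_d$, let $gz$ be the measure obtained by pushing $z$ forward to $\La$ and translating it by $g$. The $gz$ are exactly the rational points of $R_d(\La)$. Probability measures at distance less than $2$ have overlapping supports, so
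\begin{equation}\label{overlap}
\|gz-g'z'\|_1<2\quad\Longrightarrow\quad|g^{-1}g'|\leq2d.
\end{equation}

For a $C^*$-algebra $B$, not necessarily separable, with an action $\alpha$ of $\La$, put
\[D_d(\La,B)=(B\ox\K_d)\rtimes_{\max}\La .\]
The coefficients of a finite sum $T=\sum_\la T_\la u_\la$ in this algebra are $Z_d\times Z_d$ matrices over $B$. Define
\[\Prop(T)=\sup\{\|z-\la z'\|_1:T_\la(z,z')\neq0\}.\]
Then $\Prop(T^*)=\Prop(T)$ and $\Prop(TT')\leq\Prop(T)+\Prop(T')$. If $\Prop(T)<2$, then $T$ is supported in $\La(2d)$ by \eqref{overlap}.

\begin{Def}
Let $\pi:D_d(\La,B)\to E$ be a surjective $*$-homomorphism.
\begin{itemize}
\item[(1)] A bounded, uniformly continuous path $v:[0,\infty)\to E$ is \emph{localized} if, for all large $t$, one has $v(t)=\pi(T^t)$ with finite sums $T^t$ such that $\Prop(T^t)\to0$. The closure of the $*$-algebra of localized paths in the supremum norm is denoted by $L(\pi)$.
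\item[(2)] The map $\pi$ is \emph{locally faithful} if $\|T_\la\|\leq\|\pi(T)\|$ for all $\la$ and all $T$ supported in $\La(2d)$.
\end{itemize}
We write $L_d(\La,B)=L(\mathrm{id})$ and $h_*(\La,B)=\lim_dK_*(L_d(\La,B))$.
\end{Def}

Evaluation at zero, followed by the regular representation, defines a map
\[\nu:h_*(\La,B)\to K_*(B\rtimes_r\La).\]
Pushing forward does not increase $\ell^1$-distances. So a quotient map of marked groups $\La\to\La'$ and an equivariant $*$-homomorphism $B\to B'$ induce $*$-homomorphisms $L_d(\La,B)\to L_d(\La',B')$.

The next lemma will be applied to three different maps $\pi$.

\begin{Lem}\label{locality}
If $\pi$ is locally faithful, then $L_d(\La,B)\to L(\pi)$ induces an isomorphism on $K$-theory.
\end{Lem}

\begin{proof}
The two algebras contain the ideals $C_0([0,\infty),D_d(\La,B))$ and $C_0([0,\infty),E)$, which are contractible. It therefore suffices to show that the map between the quotients is an isomorphism. In both quotients the norm is $\limsup_{t\to\infty}\|v(t)\|$.

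Let $c$ be the cardinality of $\La(2d)$. For $T$ supported in $\La(2d)$ we have
\begin{equation}\label{below}
\|T\|\leq\sum_\la\|T_\la\|\leq c\,\|\pi(T)\|.
\end{equation}
So the map between the quotients is bounded below on a dense subalgebra, and is injective. Now let $v$ be a localized path in $E$, with $v(t)=\pi(T^t)$ and $\Prop(T^t)<2$ for $t\geq t_0$. By \eqref{below}, the path $t\mapsto T^{\max(t,t_0)}$ is bounded and uniformly continuous. It lies in $L_d(\La,B)$, and its image agrees with $v$ for $t\geq t_0$. Thus the map has dense range and is onto.
\end{proof}

\subsection{Comparison with the Baum--Connes assembly map}

Let $P$ be a proper cocompact $\La$-complex and $Z_P$ its set of rational points. The equivariant localization algebra $C_L^*(P,B)^\La$ is defined like $C_L^*(P)$, using invariant operators on the Hilbert module $\ell^2(Z_P\times\La\times\IN)\ox B$ with the diagonal action.

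\begin{Thm}\label{quoted1}
Let $\La$ be a countable group, and consider separable $\La$-$C^*$-algebras.
\begin{itemize}
\item[(1)] \cite[Theorem B.3]{GWY24} There is a natural isomorphism $K^{\rm top}_*(\La;B)\cong\lim_dK_*(C_L^*(P_d(\La),B)^\La)$ that identifies the Baum--Connes assembly map with evaluation at zero.
\item[(2)] \cite[Proposition 7.1]{CE01} If $B=\lim_jB_j$, with connecting maps not necessarily injective, then the canonical map $\lim_jK^{\rm top}_*(\La;B_j)\to K_*^{\rm top}(\La;B)$ is bijective.
\end{itemize}
\end{Thm}

\begin{Pro}\label{BC}
Let $\La$ be a marked group and $B$ any $\La$-$C^*$-algebra.
\begin{itemize}
\item[(1)] If $\La$ satisfies the strong Novikov conjecture with coefficients, then $\nu$ is injective.
\item[(2)] If $J_1\subseteq J_2\subseteq\cdots$ are separable invariant ideals of $B$ and $J$ is the closure of their union, then $\lim_jh_*(\La,B/J_j)\to h_*(\La,B/J)$ is bijective.
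\end{itemize}
\end{Pro}

\begin{proof}
The quotient map $\pi_r:D_d(\La,B)\to(B\ox\K_d)\rtimes_r\La$ is locally faithful, so by Lemma \ref{locality} we may compute $h_*(\La,B)$ with $L(\pi_r)$.

Let $P=R_d(\La)$. Both $\La\times Z_d$ and $Z_P\times\La\times\IN$ are free $\La$-sets over $Z_P$ with countably infinite fibres. As the stabilizers of points of $P$ are finite, they are isomorphic over $Z_P$. On $\ell^2(\La\times Z_d)\ox B$, the invariant, locally compact operators of finite propagation are exactly the matrices
\begin{equation}\label{regular}
\big(\alpha_a(T_{a^{-1}b})\big)_{a,b\in\La},
\end{equation}
where $T$ is a finite sum. This is the regular representation of $T$, and its propagation is $\Prop(T)$. Hence $L(\pi_r)=C_L^*(P,B)^\La$, and for separable $B$ both assertions follow from Theorem \ref{quoted1}.

In general, a localized path has separable range, so it takes values in $(B'\ox\K_d)\rtimes_r\La$ for some separable invariant subalgebra $B'\subseteq B$. Thus $h_*(\La,B)$, $K_*(B\rtimes_r\La)$ and $\nu$ are the direct limits of their counterparts for such $B'$. This gives (1). For (2), let $B'$ range over those that contain $J$, and interchange the two direct limits.
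\end{proof}

\section{The index map for a convergent sequence}\label{sec:conv}

This section proves Theorem \ref{convergent}. Fix finite marked groups $G_n$ converging to $\Ga$, and let $\K=\K(H)$ for a separable infinite-dimensional Hilbert space $H$. Put
\[X_m=\bigsqcup_{n\geq m}G_n,\qquad B_m=\ell^\infty(X_m,\K),\qquad A=B_m/C_0(X_m,\K).\]
The algebra $A$ does not depend on $m$. The group $F$ acts on these algebras by $(\alpha_wf)(g)=f(gw)$. On $A$ the action factors through $\Ga$. On $B_m$ it factors through the image $\La_m$ of $F$ in $\prod_{n\geq m}G_n$. There are quotient maps $\La_m\to\La_{m+1}\to\Ga$, and $\La_m\to G_n$ for $n\geq m$.

Call $m$ \emph{$d$-large} if, for every $n\geq m$, the same words of length at most $4d$ are trivial in $G_n$ and in $\Ga$. All sufficiently large $m$ are $d$-large. For such $m$, the maps $\La_m\to\Ga$ and $\La_m\to G_n$ are injective on sets of diameter at most $4d$. Consequently:
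\begin{itemize}
\item[($*$)] these maps are bijective on the balls of radius $2d$ about the identity, and they preserve $\|z-\la z'\|_1$ for all $z,z'\in Z_d$ and $\la\in\La_m(2d)$.
\end{itemize}

\begin{Lem}\label{dies}
If $\eta\in h_*(\La_m,B_m)$ maps to zero in $h_*(\Ga,A)$, then it maps to zero in $h_*(\La_j,B_j)$ for some $j\geq m$.
\end{Lem}

\begin{proof}
Represent $\eta$ at a scale $d$ at which its image in $K_*(L_d(\Ga,A))$ is already zero. After increasing $m$, we may assume that $m$ is $d$-large. By ($*$), the map $\pi:D_d(\La_m,A)\to D_d(\Ga,A)$ is locally faithful and $L(\pi)=L_d(\Ga,A)$. By Lemma \ref{locality}, $\eta$ maps to zero in $h_*(\La_m,A)$. Proposition \ref{BC}(2), applied to the ideals $C_0(X_m\setminus X_j,\K)$ of $B_m$, shows that $\eta$ maps to zero in some $h_*(\La_m,B_j)$, and hence in $h_*(\La_j,B_j)$.
\end{proof}

We next relate these groups to the $K$-homology of $Y_{d,m}=\bigsqcup_{n\geq m}R_d(G_n)$. As an ample module we take $\ell^2(X_m)\ox\ell^2(Z_d)\ox H$, where $\delta_g\ox\delta_z\ox H$ sits at the point $gz$. Then $C^*(Y_{d,m})$ is the closure of the matrices $(S(g,g'))_{g,g'\in X_m}$ with uniformly bounded entries in $\K_d\ox\K$ that vanish unless $g$ and $g'$ lie in the same $G_n$ and within a bounded distance of each other.

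View elements of $B_m\ox\K_d$ as functions $X_m\to\K_d\ox\K$. Multiplication by these functions and right translation by $\La_m$ form a covariant pair, which defines
\[q:D_d(\La_m,B_m)\to C^*(Y_{d,m}),\qquad q(T)(g,g')=\sum_{\la:\,g\la=g'}T_\la(g).\]
This map does not increase propagation, so it induces
\[q_*:K_*(L_d(\La_m,B_m))\to K_*(Y_{d,m}).\]
The maps $q_*$ commute with increasing $d$ and $m$. Let $U$ be the image of $q$. From now on we regard $q$ as a surjection onto $U$, so that $L(q)\subseteq C_L^*(Y_{d,m})$.

\begin{Lem}\label{factor}
The canonical map $D_d(\La_m,B_m)\to(A\ox\K_d)\rtimes_r\Ga$ factors through $U$.
\end{Lem}

\begin{proof}
Let $T$ be a finite sum and $\overline T$ its image. By \eqref{regular}, $\|\overline T\|$ is the supremum, over finite sets $\Omega\subseteq\Ga$, of the norms of the matrices $(\alpha_a(\overline T_{a^{-1}b}))_{a,b\in\Omega}$. Fix $\Omega$ and lift its elements to $\La_m$. For large $n$ they are distinct in $G_n$, and for $a,b\in\Omega$ and $\la$ in the support of $T$, the equation $a\la=b$ holds in $G_n$ exactly when it holds in $\Ga$. So the matrix above is the class of the function
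\[g\mapsto\big(q(T)(ga,gb)\big)_{a,b\in\Omega},\qquad g\in X_j,\]
for large $j$. Each value of this function is a compression of $q(T)$. Hence $\|\overline T\|\leq\|q(T)\|$.
\end{proof}

The algebra $U$ is smaller than $C^*(Y_{d,m})$, since the entries of an element of $U$ are uniformly approximable by matrices indexed by a single finite subset of $Z_d$. The covering isometries of \cite{Yu97} overcome this difference.

\begin{Lem}\label{lift}
Let $m$ be $d$-large, and let $\xi\in K_*(Y_{d,m})$ have index zero. Then $\xi=q_*(\eta)$ for some $\eta\in K_*(L_d(\La_m,B_m))$ such that $\ev_*(\eta)$ maps to zero in $K_*(U)$.
\end{Lem}

\begin{proof}
The probability measures on $F(d)$ form a compact set. So for each integer $i\geq0$ there is a map $\phi_i:Z_d\to Z_d$ with finite image such that $\|\phi_i(z)-z\|_1\leq2^{-i}$ in $\ell^1(F)$. Choose isometries $W_{i,z}$ of $H$, for $i\geq0$ and $z\in Z_d$, with mutually orthogonal ranges. Define
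\[V_i(\delta_g\ox\delta_z\ox\zeta)=\delta_g\ox\delta_{\phi_i(z)}\ox W_{i,z}\zeta,\qquad
V_{i+\tau}=\cos\tfrac{\pi\tau}2\,V_i+\sin\tfrac{\pi\tau}2\,V_{i+1}\quad(0\leq\tau\leq1).\]
Then $V=(V_t)_{t\geq0}$ is a Lipschitz path of isometries, diagonal in $g$, whose propagation tends to $0$. It is therefore an isometry in the multiplier algebra of $C_L^*(Y_{d,m})$, and $\Ad V$ induces the identity on $K_*(Y_{d,m})$.

We claim that $\Ad V$ takes values in $L(q)$. Let $S=V_tS'V_t^*$, where $S'\in C^*(Y_{d,m})$ has finite propagation. All entries of $S$ lie in $\K(\ell^2(Z'))\ox\K$ for one finite set $Z'\subseteq Z_d$. So for each $\la\in\La_m$ the function
\[T_\la(g)=S(g,g\la)\]
belongs to $B_m\ox\K_d$. Choose a shortest lift to $\La_m$ of each element of each $G_n$, and replace $T_\la$ by zero on $G_n$ unless $\la$ is one of the lifts chosen for $G_n$. Only finitely many $T_\la$ remain non-zero, and $S=q(\sum_\la T_\la u_\la)$. By continuity, $\Ad V_t$ maps all of $C^*(Y_{d,m})$ into $U$. If the propagation of $S$ is less than $2$, then this sum is supported in $\La_m(2d)$ by \eqref{overlap}, and it has the same propagation as $S$ by ($*$). This proves the claim.

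If $T$ is supported in $\La_m(2d)$, then $T_\la(g)=q(T)(g,g\la)$ for $\la\in\La_m(2d)$, by ($*$). So $q$ is locally faithful. By Lemma \ref{locality}, the class $(\Ad V)_*(\xi)\in K_*(L(q))$ is the image of some $\eta\in K_*(L_d(\La_m,B_m))$. Then $q_*(\eta)=\xi$, and the image of $\ev_*(\eta)$ in $K_*(U)$ is $(\Ad V_0)_*\ev_*(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergent}]
Choose a $d$-large $m$. Restrict $\xi$ to the components with $n\geq m$ and push it into $K_*(Y_{d,m})$. Its index is still zero, so we may lift it to a class $\eta$ as in Lemma \ref{lift}. By Lemma \ref{factor}, the image of $\eta$ in $h_*(\Ga,A)$ lies in the kernel of $\nu$. This image is therefore zero, by Proposition \ref{BC}(1).

By Lemma \ref{dies}, $\eta$ maps to zero in $K_*(L_{d'}(\La_j,B_j))$ for some $d'\geq d$ and $j\geq m$. Applying $q_*$, we find that $\xi$ maps to zero in $K_*(Y_{d',j})$. Since $R_{d'}(G_n)\subseteq P_{2d'}(G_n)$, every $\xi_n$ with $n\geq j$ dies at scale $2d'$.
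\end{proof}

\section{The Cayley limits and proof of the main result}\label{sec:proof}

It remains to examine the Cayley limits of an FCE-by-FCE sequence. Suppose that $G_n\to\Ga$. For each $\gamma\in\Ga$, choose a word representing $\gamma$ and let $\gamma_n$ be its image in $G_n$. Given $\gamma,\gamma'\in\Ga$, we have $(\gamma\gamma')_n=\gamma_n\gamma'_n$ and $|\gamma_n|=|\gamma|$ for all large $n$.

A countable group is \emph{a-T-menable} if it carries a proper, conditionally negative definite function. The following lemma adapts the averaging argument of \cite{CWW13,MS19} to subgroups with the restricted metric.

\begin{Lem}\label{average}
Let finite marked groups $G_n$ converge to $\Ga$, and let $M_n\subseteq G_n$ be subgroups with the restricted metrics. If $\bigsqcup_nM_n$ admits a fibred coarse embedding into Hilbert space, then the group
\[M=\{\gamma\in\Ga:\gamma_n\in M_n\text{ for all large }n\}\]
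is a-T-menable.
\end{Lem}

\begin{proof}
In the notation of Definition \ref{FCE}, set
\[\psi_n(g)=\frac1{|M_n|}\sum_{x\in M_n}\|f_x(x)-f_x(xg)\|^2\qquad(g\in M_n,\ |g|<l_n).\]
Then $\rho_-(|g|)^2\leq\psi_n(g)\leq\rho_+(|g|)^2$. Let $a,b\in M_n$ have length less than $l_n/2$. Substituting $xa$ for $x$ and then using Definition \ref{FCE}(2), we get
\[\psi_n(a^{-1}b)=\frac1{|M_n|}\sum_{x\in M_n}\|f_{xa}(xa)-f_{xa}(xb)\|^2=\frac1{|M_n|}\sum_{x\in M_n}\|f_x(xa)-f_x(xb)\|^2.\]
So on such elements the kernel $\psi_n(a^{-1}b)$ is a squared Hilbert space distance, and is conditionally negative definite. Fix a free ultrafilter $\omega$ on $\IN$ and put $\psi(\gamma)=\lim_\omega\psi_n(\gamma_n)$ for $\gamma\in M$. Since $l_n\to\infty$, this is a conditionally negative definite function on $M$. It is proper because $\psi(\gamma)\geq\rho_-(|\gamma|)^2$.
\end{proof}

\begin{Thm}\label{quoted2}
Say that a countable group satisfies \emph{BCC} if its reduced Baum--Connes assembly map is bijective for all separable coefficient algebras.
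\begin{itemize}
\item[(1)] \cite{HK01} Every a-T-menable countable group satisfies BCC.
\item[(2)] \cite[Theorem 3.1]{Oyo01} Let $M$ be a normal subgroup of a countable group $\Ga$. If $\Ga/M$ satisfies BCC, and so does every subgroup of $\Ga$ that contains $M$ with finite index, then $\Ga$ satisfies BCC.
\end{itemize}
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
Repeating generators if necessary, mark every $G_n$ by $k$ generators. Mark $Q_n$ by their images, so that its word metric is the quotient metric. Let $\Ga$ be a Cayley limit of $(G_n)$. Fibred coarse embeddings restrict to subsequences, so we may assume that $G_n\to\Ga$ and that $Q_n$ converges to a marked group $\Ga_Q$. Then $\Ga_Q$ is a quotient of $\Ga$, with kernel
\[\Ga_N=\{\gamma\in\Ga:\gamma_n\in N_n\text{ for all large }n\}.\]
Lemma \ref{average}, applied to $N_n\subseteq G_n$ and to $Q_n\subseteq Q_n$, shows that $\Ga_N$ and $\Ga_Q$ are a-T-menable. A group with an a-T-menable subgroup of finite index is itself a-T-menable \cite[Section 6.1]{CCJJV01}. By Theorem \ref{quoted2}, $\Ga$ therefore satisfies BCC, and in particular the strong Novikov conjecture with coefficients. Theorem \ref{transfer} completes the proof.
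\end{proof}

\begin{Rem}
Only injectivity is needed for $\Ga$. By a theorem of Deng \cite{Den22}, it would be enough for $\Ga_N$ and $\Ga_Q$ to embed coarsely into Hilbert space, for every subsequence along which both limits exist. On the other hand, our argument uses the group structure of the $G_n$. It does not recover the auxiliary results of \cite{DGWY23} on general coarse disjoint unions of finite metric spaces.
\end{Rem}

\end{document}
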